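\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}{\underline{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Threshold solutions in two dimensions]{Threshold solutions and type II blow-up for supercritical heat equations in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation $u_t-\Delta u=\lambda f(u)$ in a bounded planar domain, where $f$ is supercritical in the sense of Trudinger and Moser, for example $f(u)=e^{u^p}$ with $p>2$. For simply connected domains and small $\lambda$, we answer the question of Ni, Sacks and Tavantzis on threshold solutions. Every global solution is bounded. Every threshold solution blows up in finite time, continues as a weak solution, and later becomes regular again. Moreover, its blow-up is of type II. In an arbitrary smooth bounded domain, and for every $\lambda$ below the extremal value, we find such solutions starting arbitrarily close in $H^1_0$ to the stable steady state. No symmetry is assumed. In particular, type II blow-up, which does not occur for powers in the plane, does occur for convex nonlinearities of faster growth.
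\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. We study the parabolic problem
\begin{equation}\label{heat}
\left\{
\begin{alignedat}{2}
u_t-\Delta u&=\lambda f(u)&\quad&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0&&\text{in }\Omega,
\end{alignedat}
\right.
\end{equation}
with $\lambda>0$ and $u_0\in X:=\{v\in H^1_0(\Omega)\cap C(\overline\Omega):v\ge0\}$. Here $T\le\infty$ is the maximal existence time of the classical solution, which is called global if $T=\infty$. With $F(s):=\int_0^sf$, our standing hypotheses are the following.
\begin{equation}\label{f1}
f\in C^2[0,\infty)\text{ is nonconstant},\quad f(0)\ge0,\quad f'\ge0,\quad f''\ge0.\tag{$f_1$}
\end{equation}
\begin{equation}\label{f2}
\lim_{s\to\infty}\left(\frac{F(s)}{f(s)}\right)'=0.\tag{$f_2$}
\end{equation}
\begin{equation}\label{f3}
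\mathcal A:=\limsup_{s\to\infty}\frac{F(s)\log F(s)}{sf(s)}<\frac12.\tag{$f_3$}
\end{equation}
Condition \eqref{f2} excludes oscillations of $f$, and \eqref{f3} places $f$ beyond the Trudinger--Moser growth. All three hold for $e^{s^p}$ and $se^{s^p}$ with $p>2$, and for $e^{e^s}$; see Example \ref{ex}.

Our subject is the borderline between convergence and blow-up. There is $\lambda^*\in(0,\infty]$ such that, for $0<\lambda<\lambda^*$, problem \eqref{heat} has a minimal nonnegative steady state $\ul$, and the first Dirichlet eigenvalue of $-\Delta-\lambda f'(\ul)$ is positive. If $f(0)=0$, then $\ul=0$ and $\lambda^*=\lambda_1/f'(0)$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. If $f(0)>0$, then $\lambda^*$ is the extremal parameter of the Gelfand problem \cite{Dup}. Given $\psi\in X\setminus\{0\}$, let $u_k$ be the solution with $u_0=\ul+k\psi$, and put
\[
k^*=k^*(\psi):=\sup\{k\ge0:\ u_k\text{ is global and }u_k(t)\to\ul\text{ uniformly}\}.
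\]
Then $0<k^*<\infty$, and $u_{k^*}$ is called the \emph{threshold solution}. A solution with $T<\infty$ is said to have \emph{type I} blow-up if
\begin{equation}\label{typeI}
\limsup_{t\to T}\,(T-t)f'(\|u(t)\|_\infty)<\infty,
\end{equation}
and \emph{type II} blow-up otherwise. Thus type I means the rate of the equation $y'=\lambda f(y)$.

For $f(u)=u^p$ in dimension $N\ge3$, with $p>p_S:=\frac{N+2}{N-2}$, the following properties are known, the first three in bounded convex domains.
\begin{itemize}
\item[(a)] Every global solution is bounded and converges to zero.
\item[(b)] The threshold solution blows up in finite time.
\item[(c)] It continues as a global weak solution, which is classical for large times.
\item[(d)] Type II blow-up occurs for certain $N$ and $p$.
\end{itemize}
Ni, Sacks and Tavantzis \cite{NST} constructed the threshold solution as an unbounded global weak solution for $p\ge p_S$. Their work left the question whether it blows up in finite time or only as $t\to\infty$. For $p<p_S$ it is global and bounded \cite{Giga}. Galaktionov and V\'azquez \cite{GV} treated radial solutions, finding growth in infinite time for $p=p_S$ and finite time blow-up in a range of $p>p_S$. Chou, Du and Zheng \cite{CDZ} proved (a)--(c) without symmetry; see also \cite{BS}. For radial solutions with $f(u)=e^u$ and $3\le N\le9$ we refer to \cite{FP}. Property (d) goes back to Herrero and Vel\'azquez \cite{HV}, for $N\ge11$ and large $p$. Type II blow-up also occurs for $p=p_S$ in some dimensions \cite{Sch}. It is excluded for radial solutions in a ball when $p$ lies between $p_S$ and the Joseph--Lundgren exponent \cite{MM}. The book \cite{QS} surveys these results.

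In two dimensions every power is subcritical, so that threshold solutions are bounded and blow-up is of type I \cite{Giga,GK2,QS}. Supercritical phenomena can only be expected beyond the growth $e^{u^2}$. There the equation has no scaling, and the scale invariant $\ve$-regularity theory behind \cite{CDZ,BS} is not available. We know of no earlier result on (a)--(d) in this range, even for radial solutions.

We take our main idea from Kumagai's work \cite{Kum} on steady states in the disc. From a Pohozaev-type identity of Tang, he obtains the bound $-rv'\le4F(v)/f(v)$ for radial solutions of $-\Delta v=f(v)$, and he plays it against a condition which implies \eqref{f3}. Roughly speaking, a tall and narrow peak has $v\approx rv'\log r$ and $\log F(v)\approx-2\log r$. It would therefore satisfy $vf(v)\lesssim2F(v)\log F(v)$, which \eqref{f3} forbids. We apply this competition to the time slices of \eqref{heat}, viewed as solutions of an elliptic equation with the error $u_t\in L^2$. Since the slices are not radial, we replace the ODE identity by the equation for the Hopf differential. The constant $2$ then comes from a sharp inequality for the Beurling transform, due to Astala \cite{Ast} and to Eremenko and Hamilton \cite{EH}.

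\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{f3}, and let $\Omega$ be simply connected. There is $\lambda_0\in(0,\lambda^*)$ such that the following hold for all $0<\lambda\le\lambda_0$ and all $\psi\in X\setminus\{0\}$.
\begin{enumerate}
\item[\rm(A)] Every global solution of \eqref{heat} is bounded and converges uniformly to $\ul$.
\item[\rm(B)] The threshold solution $u_{k^*}$ blows up at a finite time $T$.
\item[\rm(C)] It extends to a distributional solution $u^*$ on $\Omega\times(0,\infty)$ with
\[
u^*\in L^2(0,\tau;H^1_0(\Omega)),\quad u^*_t\in L^2(\Omega\times(0,\tau)),\quad f(u^*)\in L^1(\Omega\times(0,\tau))
\]
for every $\tau>0$. For large $t$, the function $u^*$ is a classical solution, and it converges uniformly to $\ul$.
\item[\rm(D)] The blow-up of $u_{k^*}$ is of type II.
\end{enumerate}
\end{theorem}

At low energy, neither the topology of $\Omega$ nor the size of $\lambda$ matters. We write
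\[
J(v):=\int_\Omega\Big(\frac12|\nabla v|^2-\lambda F(v)\Big)dx.
\]

\begin{theorem}\label{main2}
Assume \eqref{f1}--\eqref{f3}, let $\Omega$ be any smooth bounded planar domain, and let $0<\lambda<\lambda^*$. There is $\ve_0>0$ such that {\rm(A)} holds for all data with $u_0\ge\ul$ and $J(u_0)\le J(\ul)+\ve_0$, and {\rm(B)}, {\rm(C)}, {\rm(D)} hold whenever $\|k^*\nabla\psi\|_2^2\le\ve_0$. Moreover,
\begin{equation}\label{inf}
\inf_{\psi\in X\setminus\{0\}}\|k^*(\psi)\nabla\psi\|_2=0.
\end{equation}
In particular, every $H^1_0$-neighbourhood of $\ul$ contains data leading to type II blow-up.
\end{theorem}

\begin{remark}
If there is a second bounded steady state $U\ge\ul$, then (A) fails. So does (B), since for $\psi=U-\ul$ the threshold solution stays below $U$. Hence some restriction on $\lambda$ is needed in Theorem \ref{main}. For $f(s)=se^{s^p}$ with $1\le p\le2$, such a $U$ exists for every $0<\lambda<\lambda_1$, by the mountain pass theorem if $p<2$ and by \cite{Adi} if $p=2$. Thus the range $p>2$ is optimal. We do not determine the exact blow-up rate in (D).
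\end{remark}

The closest works that we know are the following. Ichiya \cite{Ich} describes radial solutions with type I blow-up for $f(u)=u^qe^{u^p}$ in dimensions one and two; (D) shows that type I behaviour is not automatic for these nonlinearities. Lamm, Robert and Struwe \cite{LRS} analyse concentration for a nonlocal flow with the critical growth $e^{u^2}$. For steady states of at most critical growth, energy bounds on simply connected domains were recently proved in \cite{CLPZ,HWZ}. To our knowledge, Theorems \ref{main} and \ref{main2} give the first examples of type II blow-up for \eqref{heat} with a convex nonlinearity in two dimensions.

The paper has four sections. Section \ref{prelim} collects facts about $f$ and about global solutions. In Section \ref{estsec} we estimate almost stationary solutions and deduce (A), (B), (C) and \eqref{inf}. In Section \ref{typesec} we show that a limit of global solutions cannot have type I blow-up, which gives (D).

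\section{Preliminaries}\label{prelim}
We first check the hypotheses for the model nonlinearities.

\begin{example}\label{ex}
Let $f=e^g$ for large $s$, with $g\to\infty$, $g'>0$ and $g''/g'^2\to0$. By l'H\^opital's rule, $F\sim f/g'$ and $\log g'=o(g)$. Hence $(F/f)'=1-Fg'/f\to0$, and $\mathcal A=\limsup g/(sg')$. This gives $\mathcal A=1/p$ for $e^{s^p}$ and $se^{s^p}$, and $\mathcal A=0$ for $e^{e^s}$.
\end{example}

Fix $s_0$ with $f(s_0)>f(0)$. For $s\ge s_0$ we set
\[
\varphi(s):=\frac{F(s)}{f(s)},\qquad H(s):=\int_s^\infty\frac{d\sigma}{f(\sigma)-f(0)}.
\]

\begin{lemma}\label{flem}
The following hold as $s\to\infty$.
\begin{itemize}
\item[\rm(i)] $s^{-2}\log F(s)\to\infty$ and $\varphi(s)\to0$. In particular $F\le C(1+f)$.
\item[\rm(ii)] $H(s)\sim\int_s^\infty d\sigma/f(\sigma)\sim\varphi(s)/f(s)\sim1/f'(s)$, and $\dfrac{(\log\varphi)'(s)}{(\log H)'(s)}\to0$.
\item[\rm(iii)] Locally uniformly in $y\in\R$, with $s_y:=s+y\varphi(s)$,
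\[
\frac{\varphi(s_y)}{\varphi(s)}\to1,\qquad\frac{f(s_y)}{f(s)}\to e^y,\qquad\frac{H(s_y)}{H(s)}\to e^{-y}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A<a<\frac12$. For large $s$ we have $(\log\log F)'\ge1/(as)$. So $\log F\ge cs^{1/a}$ and $\varphi\le as/\log F\to0$, which is (i). Next, $f'=(1-\varphi')f/\varphi$, and therefore $(\varphi/f)'=-(1-2\varphi')/f$. With \eqref{f2}, this gives the equivalences in (ii). The quotient in (ii) equals $-\varphi'H(f-f(0))/\varphi$, which tends to zero. The first limit in (iii) follows from \eqref{f2}. It implies $\log F(s_y)-\log F(s)=\int_s^{s_y}d\sigma/\varphi(\sigma)\to y$, and the other two limits follow.
\end{proof}

\subsection{Notation and standard facts}
We write $\|\cdot\|_q$ for $L^q$-norms and $e^{t\Delta}$ for the Dirichlet heat semigroup of $\Omega$. Constants $c,C>0$ may change from line to line, and may always depend on $\Omega$ and $f$.

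We use the standard theory of \eqref{heat} as presented in \cite{QS}: comparison, continuous dependence in $L^\infty$, the blow-up alternative, and the identity $\frac{d}{dt}J(u)=-\|u_t\|_2^2$. For $0<t<T$ we have $u(t)\in H^2(\Omega)$. If two solutions are bounded by $K$ on $[t,t+\tau]$, then their difference $w$ satisfies
\begin{equation}\label{smooth}
\|w(t+\tau)\|_\infty\le C(K,\tau,\lambda)\|w(t)\|_2.
\end{equation}
For $\lambda<\lambda^*$, linearized stability gives $\delta_0>0$ such that
\begin{equation}\label{stab}
\|u_0-\ul\|_\infty\le\delta_0\quad\Longrightarrow\quad T=\infty\ \text{ and }\ \|u(t)-\ul\|_\infty\le Ce^{-ct}.
\end{equation}

Global solutions obey the following classical constraints.

\begin{lemma}\label{globlem}
There is $C_0=C_0(\Omega,f,\lambda)$ such that every global solution with $J(u_0)\le A$ satisfies $J(u(t))\ge-C_0$ for all $t\ge0$, and
\begin{equation}\label{diss}
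\int_0^\infty\|u_t\|_2^2\,dt\le A+C_0,\qquad\|\nabla u\|_2^2+\int_\Omega uf(u)\,dx\le C(A,\lambda)(1+\|u_t\|_2).
\end{equation}
Moreover, for $t\ge0$, $\sigma>0$ and $x\in\Omega$,
\begin{equation}\label{jensen}
H\big([e^{\sigma\Delta}u(t)](x)\big)\ge\lambda\sigma\qquad\text{whenever }[e^{\sigma\Delta}u(t)](x)\ge s_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\|u\|_2^2$. By Lemma \ref{flem} (i),
\[
\frac{y'}2=-2J(u)+\lambda\int_\Omega(uf(u)-2F(u))\ge-2J(u)+\frac\lambda4\int_\Omega uf(u)+cy^{3/2}-C.
\]
Since $J(u(t))$ is nonincreasing and $y$ does not blow up, we must have $J(u)\ge-C/2$ and $y\le C(A,\lambda)$ at all times. As $y'/2\le y^{1/2}\|u_t\|_2$, the same inequality bounds $\int uf(u)$. Finally $\|\nabla u\|_2^2\le2A+2\lambda\int uf(u)$, and \eqref{diss} follows.

For \eqref{jensen}, put $z(\tau)=[e^{(\sigma-\tau)\Delta}u(t+\tau)](x)$. The function $f-f(0)$ is convex and vanishes at $0$, and the heat kernel has mass at most one. So Jensen's inequality gives $z'\ge\lambda(f(z)-f(0))$. We integrate this over $(0,\sigma)$.
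\end{proof}

\section{A priori estimates for almost stationary solutions}\label{estsec}
In this section we study functions $u\in H^2(\Omega)\cap H^1_0(\Omega)$ such that
\begin{equation}\label{ell}
-\Delta u=\lambda f(u)+h,\qquad u\ge0,\qquad\|h\|_2\le1,\qquad0<\lambda\le\bar\lambda.
\end{equation}
Until the end of the proof of Proposition \ref{h1prop}, constants depend only on $\Omega$, $f$ and $\bar\lambda$, unless stated otherwise.

We identify $\R^2$ with $\mathbb C$ and use the Cauchy and Beurling transforms
\[
\cC g(z)=\frac1\pi\int\frac{g(w)}{z-w}\,dw,\qquad Sg(z)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(w)}{(z-w)^2}\,dw,
\]
where $dw$ is area measure. For compactly supported Sobolev functions, $\cC(g_{\bar z})=g$ and $\cC(g_z)=Sg$. On a disc $B$ of radius $r$ we have $\|\cC g\|_{L^1(B)}\le Cr\|g\|_1$.

Eremenko and Hamilton \cite{EH}, sharpening a result of Astala \cite{Ast}, proved that $\int_{B\setminus E}|S1_E|\le|E|\log(|B|/|E|)$ for every disc $B$ and every measurable $E\subset B$. Since $S$ is an isometry of $L^2$, it follows that
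\begin{equation}\label{astala}
\int_B|S1_E|\le|E|\log\frac{e|B|}{|E|}.
\end{equation}
The next lemma is a version of the $L\log L$ estimate in \cite{Ast}.

\begin{lemma}\label{llogl}
Let $0<\delta\le1$, let $B$ be a disc of radius $r\le1$, and let $g\ge0$ be bounded and supported in $B$. Then
\[
\int_B|Sg|\le(1+\delta)\int g\log(1+g)+C\int g+C_\delta\,r^{\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $\mu(\tau)=|\{g>\tau\}|$. By \eqref{astala} and the layer cake formula,
\[
\int_B|Sg|\le\int_0^\infty\mu\log\frac{e|B|}{\mu}\,d\tau.
\]
Where $\mu\ge(1+\tau)^{-1-\delta}$, the integrand is at most $\mu((1+\delta)\log(1+\tau)+C)$. This part gives the first two terms. Elsewhere the integrand is at most
\[
C_\delta|B|^{\delta/4}\mu^{1-\delta/4}\le C_\delta r^{\delta/2}(1+\tau)^{-(1+\delta)(1-\delta/4)},
\]
and $(1+\delta)(1-\delta/4)>1$.
\end{proof}

We treat interior and boundary points together. Choose finitely many conformal charts $\Phi$, smooth with $\Phi'\neq0$ on their closed domains. Each is defined either on the unit disc $B_1$, or on the upper half of $B_1$, in which case it maps the diameter into $\partial\Omega$. We require that the images of the points with $|z|<\frac12$ cover $\overline\Omega$.

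In a chart, put $v=u\circ\Phi$, $a=\lambda|\Phi'|^2$ and $\tilde h=|\Phi'|^2h\circ\Phi$. In a boundary chart, extend $v$, $f(v)$ and $\tilde h$ by odd reflection, and $a$ and $F(v)$ by even reflection. In both cases $v\in H^2(B_1)$ and
\begin{equation}\label{loc}
-\Delta v=af(v)+\tilde h\ \text{ in }B_1,\qquad0<a\le C\lambda,\quad|\nabla a|\le Ca,\quad\|\tilde h\|_2\le C.
\end{equation}
Also $\nabla F(v)=f(v)\nabla v$, and $0\le F(v)\le vf(v)=|v|f(|v|)$.

By \eqref{f3}, we can fix $\delta\in(0,1]$ and $\theta$ with
\[
2(1+\delta)\mathcal A<\theta<1.
\]
The following lemma is our substitute for the gradient estimate of \cite{Kum}. The use of the Hopf differential $v_z^2$ as a local Pohozaev identity is classical; see for example \cite{BBH}.

\begin{lemma}\label{poholem}
Let $0\le\chi\le1$ be Lipschitz, with compact support in a disc $B\subset B_1$ of radius $r$. Then
\begin{equation}\label{hopf}
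\chi v_z^2=-\tfrac12S(\chi aF(v))+\cC q,\qquad q:=\chi_{\bar z}v_z^2+\tfrac12(\chi a)_zF(v)-\tfrac12\chi\tilde hv_z.
\end{equation}
Furthermore, for every $L\ge0$,
\begin{equation}\label{gain}
2\int_B|S(\chi aF(v))|+L\int\chi aF(v)\le\theta\int\chi a\,vf(v)+C_L\,r^{\delta/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{loc}, $(v_z^2)_{\bar z}=\frac12v_z\Delta v=-\frac12a(F(v))_z-\frac12\tilde hv_z$. Hence
\[
(\chi v_z^2)_{\bar z}=-\tfrac12(\chi aF(v))_z+q,
\]
and we apply $\cC$ to get \eqref{hopf}. For \eqref{gain}, use Lemma \ref{llogl} with $g=\chi aF(v)$, noting that $\log(1+g)\le\log(1+F(v))+C$. It remains to observe that, by \eqref{f3} and the choice of $\theta$,
\[
2(1+\delta)F(s)\log(1+F(s))+(L+C)F(s)\le\theta sf(s)+C_L\qquad\text{for }s\ge0.\qedhere
\]
\end{proof}

We can now exclude narrow peaks. This is the key step.

\begin{proposition}\label{keyprop}
For every $b\ge1$ there are $K,\ve>0$ with the following property. Let $u$ satisfy \eqref{ell} and $\|\nabla u\|_2\le b$. If either $\lambda\le\ve$ or $\|(u-b)_+\|_1\le\ve$, then $\|u\|_\infty\le K$.
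\end{proposition}

The idea is as follows. On a small disc, Lemma \ref{poholem} bounds the Dirichlet energy by $\theta\int a\,vf(v)$. The equation gives almost the reverse inequality with constant one, as long as the mean of $v$ stays below a fixed level. Since $\theta<1$, the energy decays geometrically by Widman's hole-filling argument \cite{Wid}. This decay in turn keeps the mean below that level.

\begin{proof}
Fix a chart and a point $z_0$ with $|z_0|<\frac12$. Let $K>0$ and $r_0\in(0,\frac12]$ satisfy
\begin{equation}\label{Kr}
\lambda Kf(K)r_0\le1.
\end{equation}
They will be chosen at the end, and the constants below do not depend on them. Put $r_j=2^{-j}r_0$, $B^j=B_{r_j}(z_0)$ and $\eta=(1-\theta)/2$. Let $c_j$ be the mean of $v$ on $B^j\setminus B^{j+1}$, and let
\[
D_j:=\int_{B^j}\big(|\nabla v|^2+a\,vf(v)\big).
\]
Testing \eqref{ell} with $u$ shows that $D_0\le Cb^2$.

\medskip\noindent
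\textbf{Step 1.} We show that there is a constant $\vartheta<1$ such that
\begin{equation}\label{decay}
|c_j|\le\eta K\quad\Longrightarrow\quad D_{j+1}\le\vartheta D_j+Cr_j^{\delta/2}.
\end{equation}
Take a cutoff $\chi$ supported in $B^j$, with $\chi=1$ on $B^{j+1}$ and $|\nabla\chi|\le4/r_j$. Set
\[
I_1=\int\chi|\nabla v|^2,\qquad I_2=\int\chi a\,vf(v),\qquad R=D_j-D_{j+1}+r_j^{\delta/2}+r_jD_j^{1/2}.
\]
The function $q$ in \eqref{hopf} satisfies $r_j\|q\|_1\le CR+C\int\chi aF(v)$. Since $|\nabla v|^2=4|v_z|^2$, Lemma \ref{poholem} gives
\begin{equation}\label{one}
I_1\le2\int_{B^j}|S(\chi aF(v))|+Cr_j\|q\|_1\le\theta I_2+CR.
\end{equation}
Next we test \eqref{loc} with $\chi(v-c_j)$. Poincar\'e's inequality, on the annulus and on $B^j$, yields
\[
\int\chi af(v)(v-c_j)=I_1+\int(v-c_j)\nabla\chi\cdot\nabla v-\int\chi\tilde h(v-c_j)\le I_1+CR.
\]
If $|c_j|\le\eta K$, then $|c_jf(v)|\le\eta\,vf(v)+Kf(K)$. By \eqref{Kr}, $Kf(K)\int\chi a\le Cr_j\le CR$. Thus
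\begin{equation}\label{two}
(1-\eta)I_2\le I_1+CR.
\end{equation}
Since $1-\eta-\theta=\eta>0$, inequalities \eqref{one} and \eqref{two} give $D_{j+1}\le I_1+I_2\le C_1R$ for some constant $C_1$. Using $C_1r_jD_j^{1/2}\le\frac12D_j+Cr_j^2$, we arrive at
\[
(C_1+1)D_{j+1}\le(C_1+\tfrac12)D_j+Cr_j^{\delta/2},
\]
which proves \eqref{decay}.

\medskip\noindent
\textbf{Step 2.} Fix $\vartheta_1$ with $\max\{\vartheta,2^{-\delta/2}\}<\vartheta_1<1$. Suppose that $|c_i|\le\eta K$ for all $i\le j$. Then \eqref{decay} gives $D_i\le Cb^2\vartheta_1^i$ for $i\le j$. By Poincar\'e's inequality,
\[
|c_{j+1}-c_0|\le C\sum_{i\le j}D_i^{1/2}\le C_2b.
\]
There is also a constant $C_3$ such that $|c_0|\le C_3b$ in each of two cases. The first is $r_0=\frac12$, where we use $\|u\|_2\le Cb$. The second is $\|(u-b)_+\|_1\le r_0^2$.

We now choose $K=(C_2+C_3)b/\eta$, and
\[
\rho=\min\Big\{\frac12,\ \frac1{1+\bar\lambda Kf(K)}\Big\},\qquad\ve=\min\Big\{\rho^2,\ \frac1{1+Kf(K)}\Big\}.
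\]
If $\lambda\le\ve$, take $r_0=\frac12$. If $\|(u-b)_+\|_1\le\ve$, take $r_0=\rho$. In both cases \eqref{Kr} holds and $|c_0|\le C_3b$. By induction, $|c_j|\le\eta K$ for all $j$. Since $v$ is continuous, $|v(z_0)|=\lim|c_j|\le K$.
\end{proof}

In a simply connected domain, the bound on $\|\nabla u\|_2$ comes for free.

\begin{proposition}\label{h1prop}
If $\Omega$ is simply connected, then every solution of \eqref{ell} satisfies $\|\nabla u\|_2\le C$.
\end{proposition}

\begin{proof}
Let $M=\lambda\int_\Omega f(u)$. We have $\lambda\int_\Omega F(u)\le C(1+M)$ by Lemma \ref{flem}, and $\|\nabla u\|_1\le C(1+M)$ by linear theory. Put $\Theta=(1+M)^2+\|\nabla u\|_2$.

\medskip\noindent
\textbf{Step 1.} We prove that $\|\nabla u\|_2\le C(1+M)$. Take a smooth partition of unity on $\overline\Omega$ subordinate to the charts. Let $\zeta$ be one of its members, read in its chart and reflected evenly if necessary. Thus $\zeta$ is Lipschitz and supported in $B_{1/2}$. Fix a cutoff $\chi$ supported in $B_1$ with $\chi=1$ on $B_{3/4}$. In \eqref{hopf}, write $q=q_0+q_1$ with $q_0=\chi_{\bar z}v_z^2$. Then $\|q_1\|_1\le C\Theta$, and the function
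\[
\cC q_0=v_z^2+\tfrac12S(\chi aF(v))-\cC q_1
\]
is holomorphic in $B_{3/4}$. Since $S$ is of weak type $(1,1)$, Kolmogorov's inequality gives
\[
\Big(\int_{B_{3/4}}|\cC q_0|^{1/2}\Big)^2\le C\big(\|\nabla v\|_1^2+\|aF(v)\|_1+\|q_1\|_1\big)\le C\Theta.
\]
As $|\cC q_0|^{1/2}$ is subharmonic there, $|\cC q_0|\le C\Theta$ on $B_{1/2}$. The commutator of $\zeta$ and $S$ has a kernel bounded by $C|z-w|^{-1}$, so
\[
\|\zeta S(\chi aF(v))-S(\zeta aF(v))\|_{L^1(B_1)}\le C\Theta.
\]
By \eqref{gain}, with $\zeta$ in place of $\chi$, we conclude that
\[
\int\zeta|\nabla v|^2\le2\int_{B_1}|S(\zeta aF(v))|+C\Theta\le\theta\int\zeta a\,vf(v)+C\Theta.
\]
The first and last integrals are conformally invariant, and reflection doubles both. Summing over the partition and testing \eqref{ell} with $u$, we get
\[
\|\nabla u\|_2^2\le\theta\lambda\int_\Omega uf(u)+C\Theta\le\theta\|\nabla u\|_2^2+C\Theta.
\]
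The claim follows.

\medskip\noindent
\textbf{Step 2.} We bound $M$ by the Pohozaev identity in conformal coordinates, as in \cite{Bat}. Let $\Phi:B_1\to\Omega$ be a Riemann map. It is smooth up to the boundary, with $\Phi'\ne0$. Define $v$, $a$, $\tilde h$ as before, so that \eqref{loc} holds and $v=0$ on $\partial B_1$. Multiplying by $x\cdot\nabla v$ and using Step 1, we find
\[
\frac12\int_{\partial B_1}v_\nu^2=\int_{B_1}\operatorname{div}(ax)F(v)-\int_{B_1}\tilde h\,x\cdot\nabla v\le C(1+M).
\]
Hence $M=-\int_{\partial B_1}v_\nu-\int_{B_1}\tilde h\le C(1+M)^{1/2}$. So $M\le C$, and Step 1 finishes the proof.
\end{proof}

We return to \eqref{heat}, and apply these estimates with $h=-u_t$.

\begin{proposition}\label{convprop}
There are $\lambda_0=\lambda_0(\Omega,f)$ and $\ve_0=\ve_0(\Omega,f,\lambda)$, both positive, with the following property. Let $u$ be a global solution with $J(u_0)\le A$, and assume one of the following.
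\begin{itemize}
\item[\rm(i)] $\Omega$ is simply connected and $\lambda\le\lambda_0$.
\item[\rm(ii)] $\lambda<\lambda^*$, $u_0\ge\ul$ and $A=J(\ul)+\ve_0$.
\end{itemize}
Then $\|u(t)-\ul\|_\infty\le Ce^{-ct}$ for $t\ge t_*$, where $c$, $C$ and $t_*$ depend only on $\Omega$, $f$, $\lambda$ and $A$.
\end{proposition}

\begin{proof}
\textbf{Case (i).} Take $\bar\lambda=1$, let $b\ge1$ be the bound of Proposition \ref{h1prop}, and let $K,\ve$ be given by Proposition \ref{keyprop}. Let $\omega\in H^1_0(\Omega)$ solve $-\Delta\omega=1$, and put $K'=K+\|\omega\|_\infty$. Choose $\lambda_0<\min\{1,\ve,\lambda^*\}$ so that $\lambda_0f(K')\le1$ and $\lambda_0f'(K')<\lambda_1$.

By \eqref{diss}, there is a time $0<t_1\le A+C_0+1$ with $\|u_t(t_1)\|_2\le1$. The two propositions give $\|u(t_1)\|_\infty\le K$. Since $K+\omega$ is a supersolution, we have $\ul\le K'$ and $u(t)\le K'$ for $t\ge t_1$. Therefore
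\[
\frac12\frac d{dt}\|u-\ul\|_2^2\le-(\lambda_1-\lambda f'(K'))\|u-\ul\|_2^2\qquad\text{for }t>t_1,
\]
and \eqref{smooth} gives the conclusion.

\medskip\noindent
\textbf{Case (ii).} Let $\ve_0\le1$. By \eqref{diss}, there is a time $0<t_1\le C\ve_0^{-2}$ with $\|u_t(t_1)\|_2\le\ve_0$. Put $w=u(t_1)-\ul\ge0$. For $s\ge0$ define
\[
N(x,s)=\lambda\big(f(\ul+s)-f(\ul)-f'(\ul)s\big),\qquad\cN(x,s)=\int_0^sN(x,\sigma)\,d\sigma.
\]
Since $N$ is convex in $s$ and $N(x,0)=0$, we have $sN-2\cN\ge0$. We claim that for every $\mu>0$,
\begin{equation}\label{Nineq}
\cN\le\mu s^2+C_\mu(sN-2\cN).
\end{equation}
For small $s$ we have $\cN\le\mu s^2$, and for large $s$ we have $sN\ge3\cN$ by Lemma \ref{flem}, both uniformly in $x$. In between, $sN-2\cN$ can vanish only if $N(x,\cdot)$ is linear on $[0,s]$. As $N_s(x,0)=0$, this forces $\cN(x,s)=0$. So $sN-2\cN$ has a positive minimum on the compact part of this range where $\cN\ge\mu s^2$. This proves \eqref{Nineq}.

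Let $Q=\int_\Omega(|\nabla w|^2-\lambda f'(\ul)w^2)$. Since $\lambda<\lambda^*$, we have $Q\ge c\|\nabla w\|_2^2$. The energy bound, and the equation for $w$ tested with $w$, read
\[
Q-2\int_\Omega\cN(x,w)\le2\ve_0,\qquad Q=\int_\Omega wN(x,w)-\int_\Omega w\,u_t(t_1).
\]
Hence $\int_\Omega(wN-2\cN)\le2\ve_0+C\ve_0\|\nabla w\|_2$. Inserting \eqref{Nineq} with a small $\mu$ in the first relation, we get $\|\nabla w\|_2^2\le C\ve_0$.

Now apply Proposition \ref{keyprop} with $\bar\lambda=\lambda$ and $b=1+\|\ul\|_\infty+\|\nabla\ul\|_2$. Since $(u(t_1)-b)_+\le w$, its hypotheses hold if $\ve_0$ is small. Thus $\|u(t_1)\|_\infty\le K$, with $K$ independent of $\ve_0$. Comparison with the ODE gives $u\le K+1$ on $[t_1,t_1+\tau]$, where $\tau>0$ is also independent of $\ve_0$. By \eqref{smooth}, $\|u(t_1+\tau)-\ul\|_\infty\le C\ve_0^{1/2}$. For $\ve_0$ small, \eqref{stab} applies.
\end{proof}

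\begin{proof}[Proof of {\rm(A)}, {\rm(B)}, {\rm(C)} in Theorems \ref{main} and \ref{main2}, and of \eqref{inf}]
In both theorems, (A) is contained in Proposition \ref{convprop}. Since $\ul$ is a steady state,
\begin{equation}\label{Jk}
J(\ul+k\psi)-J(\ul)=\frac{k^2}2\|\nabla\psi\|_2^2-\lambda\int_\Omega\big(F(\ul+k\psi)-F(\ul)-f(\ul)k\psi\big),
\end{equation}
and the last integrand is nonnegative. The right-hand side tends to $-\infty$ as $k\to\infty$, so $k^*<\infty$ by Lemma \ref{globlem}.

By \eqref{stab} and continuous dependence, the set of $k\ge0$ for which $u_k$ is global and converges to $\ul$ is relatively open and contains $0$. By comparison it is an interval, so it equals $[0,k^*)$. Under the hypotheses of either theorem, \eqref{Jk} shows that the data with $0\le k\le k^*$ satisfy the assumptions of Proposition \ref{convprop} with a common $A$. If $u_{k^*}$ were global, it would therefore converge to $\ul$, which is impossible. This proves (B).

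Let $u^*$ be the increasing limit of $u_k$ as $k\uparrow k^*$. It agrees with $u_{k^*}$ for $t<T$, by continuous dependence. The bounds \eqref{diss} are uniform in $k$. With monotone convergence, they show that $u^*$ is a distributional solution with the integrability stated in (C). The estimate of Proposition \ref{convprop} is also uniform in $k$ and passes to the limit. Hence $u^*$ is bounded for $t\ge t_*$, is classical for $t>t_*$, and converges to $\ul$. This proves (C).

Finally, fix $\ve>0$ and a disc $B_R(x_0)\subset\Omega$. For $\beta>0$ let $r=Re^{-2\pi\beta^2/\ve^2}$, and take the Moser function
\[
\psi(x)=\beta\min\Big\{1,\frac{\log_+(R/|x-x_0|)}{\log(R/r)}\Big\},\qquad\|\nabla\psi\|_2=\ve.
\]
By \eqref{Jk} and Lemma \ref{flem} (i),
\[
J(\ul+\psi)\le J(\ul)+\frac{\ve^2}2-\lambda\pi r^2\big(F(\beta)-C(1+\beta)\big)\to-\infty\quad\text{as }\beta\to\infty.
\]
For large $\beta$, Lemma \ref{globlem} gives $k^*(\psi)\le1$. This proves \eqref{inf}.
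\end{proof}

\section{A non-existence result for type I blow-up}\label{typesec}
In this section we show that type I blow-up in the plane is incompatible with \eqref{jensen}. We use the similarity variables of Giga and Kohn \cite{GK1}. Let $G_\sigma(\xi)=(4\pi\sigma)^{-1}e^{-|\xi|^2/(4\sigma)}$ and $\rho=G_1$. The following Liouville-type lemma is known (see \cite{BBE,Ich}); we include its short proof.

\begin{lemma}\label{liou}
Let $w\in C^2(\R^2)$ be bounded above, with bounded first and second derivatives. If $\Delta w-\frac12\xi\cdot\nabla w+e^w-1=0$, then $w\equiv0$.
\end{lemma}

\begin{proof}
The equation reads $\operatorname{div}(\rho\nabla w)+(e^w-1)\rho=0$. Testing with $1$ and with $|\xi|^2$ gives
\[
\int(e^w-1)\rho=0,\qquad\int|\xi|^2(e^w-1)\rho=2\int(\xi\cdot\nabla w)\rho.
\]
Since $\operatorname{div}(\xi\rho)=(2-\frac12|\xi|^2)\rho$, these identities imply
\[
\int(e^w-1)(\xi\cdot\nabla w)\rho=-\int(e^w-1)\big(2-\tfrac12|\xi|^2\big)\rho-\int(\xi\cdot\nabla w)\rho=0.
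\]
Testing the equation with $\xi\cdot\nabla w$, we now obtain
\[
0=\int(\xi\cdot\nabla w)\operatorname{div}(\rho\nabla w)=-\frac14\int|\xi|^2|\nabla w|^2\rho.
\]
So $w$ is constant, and the constant is $0$.
\end{proof}

\begin{proposition}\label{typeprop}
Let $u$ be a solution of \eqref{heat} with $T<\infty$. If \eqref{jensen} holds for all $t\in[0,T)$, $\sigma>0$ and $x\in\Omega$, then the blow-up is of type II.
\end{proposition}

The proof rescales the height of $u$ by $\varphi=F/f$, the unit which also governs the gradient estimate of \cite{Kum}. A type I solution then produces an ancient solution of $Z_\tau=\Delta Z+e^Z$. By Lemma \ref{liou}, this limit is almost constant in space at suitable times. But such a flat profile violates \eqref{jensen} when $\sigma$ exceeds the remaining time.

\begin{proof}
Assume \eqref{typeI}, and put $m(t)=\|u(t)\|_\infty$. Constants may now depend on $u$.

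\medskip\noindent
\textbf{Step 1. A gradient bound.} Comparison with the ODE gives $\lambda(T-t)\ge\int_{m(t)}^\infty ds/f(s)$, and $m(t)\to\infty$ as $t\to T$. By \eqref{typeI} and Lemma \ref{flem} (ii), there is $t_0<T$ such that, on $[t_0,T)$,
\begin{equation}\label{rate}
c\le\frac{H(m(t))}{T-t}\le C,\qquad c\le\frac{(T-t)f(m(t))}{\varphi(m(t))}\le C.
\end{equation}
Increasing $t_0$, we also obtain from the last assertion of Lemma \ref{flem} (ii) that
\begin{equation}\label{slow}
\varphi(m(t'))\le C\varphi(m(t))\Big(\frac{T-t'}{T-t}\Big)^{1/4}\qquad\text{for }t_0\le t'\le t<T.
\end{equation}
We use Duhamel's formula from time $t_0$, together with $\|\nabla e^{t\Delta}g\|_\infty\le Ct^{-1/2}\|g\|_\infty$. For $t$ near $T$ this gives
\begin{equation}\label{grad}
\|\nabla u(t)\|_\infty\le C+\frac{C\varphi(m(t))}{(T-t)^{1/4}}\int_{t_0}^t\frac{dt'}{(t-t')^{1/2}(T-t')^{3/4}}\le\frac{C\varphi(m(t))}{(T-t)^{1/2}}.
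\end{equation}
In the last step, the additive constant was absorbed by \eqref{slow} with $t'=t_0$.

\medskip\noindent
\textbf{Step 2. An ancient solution.} Take $t_n\uparrow T$ and maximum points $x_n$ of $u(t_n)$. Set $r_n=\sqrt{T-t_n}$, $m_n=m(t_n)$ and $\varphi_n=\varphi(m_n)$. Extend $u$ by zero outside $\Omega$, and define
\[
W_n(y,\tau)=\frac{u(x_n+r_ny,\,T+r_n^2\tau)-m_n}{\varphi_n},\qquad\tau<0.
\]
Then $W_n(0,-1)=0$. By \eqref{grad},
\begin{equation}\label{dist}
d_n:=\operatorname{dist}(x_n,\partial\Omega)\ge c\,r_nq_n,\qquad q_n:=m_n/\varphi_n\to\infty,
\end{equation}
so the rescaled domains exhaust $\R^2$. In these domains,
\[
\partial_\tau W_n-\Delta W_n=\kappa_n\frac{f(m_n+\varphi_nW_n)}{f(m_n)},\qquad\kappa_n:=\frac{\lambda r_n^2f(m_n)}{\varphi_n}.
\]
By \eqref{rate}, we may assume that $\kappa_n\to\kappa\in(0,\infty)$.

Let $\tau$ range over a compact subset of $(-\infty,0)$, and let $t=T+r_n^2\tau$. By \eqref{rate} and Lemma \ref{flem} (iii), $(m(t)-m_n)/\varphi_n$ is bounded, and so $\varphi(m(t))/\varphi_n\to1$. Thus for large $n$ the right-hand side of the equation lies between $0$ and $C/|\tau|$, and $|\nabla W_n|\le C|\tau|^{-1/2}$ on all of $\R^2$. Here $C$ does not depend on the compact set. Testing the equation with a fixed bump function in $y$, we see that $W_n$ is locally bounded.

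By parabolic estimates and Lemma \ref{flem} (iii), a subsequence of $W_n+\log\kappa$ converges locally uniformly to a smooth function $Z$ with
\[
Z_\tau=\Delta Z+e^Z,\qquad e^Z\le\frac C{|\tau|},\qquad|\nabla Z|\le\frac C{|\tau|^{1/2}}\qquad\text{in }\R^2\times(-\infty,0).
\]

\medskip\noindent
\textbf{Step 3. The constraint in the limit.} We claim that
\begin{equation}\label{constraint}
\int_{\R^2}Z(y,\tau)G_\sigma(y)\,dy\le-\log\sigma\qquad\text{for all }\tau<0,\ \sigma>0.
\end{equation}
Write $[e^{r_n^2\sigma\Delta}u(T+r_n^2\tau)](x_n)=m_n+\varphi_ny_n$. The Dirichlet heat kernel with pole $x_n$ at time $r_n^2\sigma$ lies below the free kernel. The difference has mass at most $C\exp(-cd_n^2/(r_n^2\sigma))$. By \eqref{dist},
\[
\Big|y_n-\int_{\R^2}W_n(y,\tau)G_\sigma(y)\,dy\Big|\le Cq_ne^{-cq_n^2/\sigma}\to0.
\]
The gradient bound allows dominated convergence, so $y_n+\log\kappa$ tends to the integral in \eqref{constraint}, which we call $I$. Lemma \ref{flem} gives $H(m_n)/(\lambda r_n^2)\to1/\kappa$, and hence
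\[
\frac{H(m_n+\varphi_ny_n)}{\lambda r_n^2}\to e^{-I}.
\]
By \eqref{jensen}, the left-hand side is at least $\sigma$. This proves \eqref{constraint}.

\medskip\noindent
\textbf{Step 4. The contradiction.} For $s\in\R$ put $w(\xi,s)=Z(e^{-s/2}\xi,-e^{-s})-s$. Then
\[
w_s=\Delta w-\tfrac12\xi\cdot\nabla w+e^w-1,\qquad w\le C,\qquad|\nabla w|\le C.
\]
Interior estimates for the equation satisfied by $\nabla Z$ show that $D^2w$ and $D^3w$ are bounded too. The energy
\[
\mathcal E(s)=\int_{\R^2}\Big(\frac12|\nabla w|^2-e^w+w\Big)\rho\,d\xi
\]
satisfies $\mathcal E'=-\int w_s^2\rho$ and $|\mathcal E(s)-w(0,s)|\le C$. For $s\le0$ we have $\mathcal E(0)\le\mathcal E(s)\le C$. Therefore $w(0,s)$ is bounded for $s\le0$, and $\int_{-\infty}^0\int w_s^2\rho<\infty$.

Choose $s_j\to-\infty$ with $\int w_s(\cdot,s_j)^2\rho\to0$. A subsequence of $w(\cdot,s_j)$ converges in $C^2_{\rm loc}$ to a function as in Lemma \ref{liou}, that is, to zero. On the other hand, \eqref{constraint} with $\sigma=2|\tau|$ says that
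\[
\int_{\R^2}w(\xi,s)G_2(\xi)\,d\xi\le-\log2\qquad\text{for all }s.
\]
Along $s_j$ the left-hand side tends to zero by dominated convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(D)} in Theorems \ref{main} and \ref{main2}]
For $k<k^*$ the solution $u_k$ is global, so it satisfies \eqref{jensen}. For each $t<T$, we have $u_k(t)\to u_{k^*}(t)$ uniformly as $k\uparrow k^*$. Hence $u_{k^*}$ satisfies \eqref{jensen} for $t<T$ and all $\sigma>0$, after replacing $s_0$ by $s_0+1$, which does not affect the proof above. By (B) and Proposition \ref{typeprop}, its blow-up is of type II.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adi} Adimurthi, \emph{Existence of positive solutions of the semilinear Dirichlet problem with critical growth for the $n$-Laplacian}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 17 (1990), 393--413.
\bibitem{Ast} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994), 37--60.
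\bibitem{Bat} L. Battaglia, \emph{Uniform bounds for solutions to elliptic problems on simply connected planar domains}, Proc. Amer. Math. Soc. 147 (2019), 4289--4299.
\bibitem{BBE} J. Bebernes, A. Bressan and D. Eberly, \emph{A description of blowup for the solid fuel ignition model}, Indiana Univ. Math. J. 36 (1987), 295--305.
\bibitem{BBH} F. Bethuel, H. Brezis and F. H\'elein, \emph{Ginzburg--Landau Vortices}, Birkh\"auser, 1994.
\bibitem{BS} S. Blatt and M. Struwe, \emph{An analytic framework for the supercritical Lane--Emden equation and its gradient flow}, Int. Math. Res. Not. (2015), 2342--2385.
\bibitem{CLPZ} H.-G. Chen, P. Luo, S. Peng and F. Zhong, \emph{Uniform parameter bounds for weighted exponential equations on simply connected domains}, arXiv:2610.37177.
\bibitem{CDZ} K.-S. Chou, S.-Z. Du and G.-F. Zheng, \emph{On partial regularity of the borderline solution of semilinear parabolic problems}, Calc. Var. Partial Differential Equations 30 (2007), 251--275.
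\bibitem{Dup} L. Dupaigne, \emph{Stable Solutions of Elliptic Partial Differential Equations}, Chapman \& Hall/CRC, 2011.
\bibitem{EH} A. Eremenko and D. H. Hamilton, \emph{On the area distortion by quasiconformal mappings}, Proc. Amer. Math. Soc. 123 (1995), 2793--2797.
\bibitem{FP} M. Fila and P. Pol\'a\v cik, \emph{Global solutions of a semilinear parabolic equation}, Adv. Differential Equations 4 (1999), 163--196.
\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math. 50 (1997), 1--67.
\bibitem{Giga} Y. Giga, \emph{A bound for global solutions of semilinear heat equations}, Comm. Math. Phys. 103 (1986), 415--421.
\bibitem{GK1} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. 38 (1985), 297--319.
\bibitem{GK2} Y. Giga and R. V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. 36 (1987), 1--40.
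\bibitem{HV} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Explosion de solutions d'\'equations paraboliques semilin\'eaires supercritiques}, C. R. Acad. Sci. Paris S\'er. I 319 (1994), 141--145.
\bibitem{HWZ} H. Hu, Q. Wu and W. Zou, \emph{A priori Dirichlet energy bounds for positive Trudinger--Moser critical points on simply connected planar domains}, arXiv:2610.10086.
\bibitem{Ich} R. Ichiya, \emph{Asymptotic blow-up behavior for the semilinear heat equation with super-exponential nonlinearities}, arXiv:2510.15402.
\bibitem{Kum} K. Kumagai, \emph{Bifurcation diagrams of semilinear elliptic equations for supercritical nonlinearities in two dimensions}, arXiv preprint, April 2024.
\bibitem{LRS} T. Lamm, F. Robert and M. Struwe, \emph{The heat flow with a critical exponential nonlinearity}, J. Funct. Anal. 257 (2009), 2951--2998.
\bibitem{MM} H. Matano and F. Merle, \emph{On nonexistence of type II blowup for a supercritical nonlinear heat equation}, Comm. Pure Appl. Math. 57 (2004), 1494--1541.
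\bibitem{NST} W.-M. Ni, P. E. Sacks and J. Tavantzis, \emph{On the asymptotic behavior of solutions of certain quasilinear parabolic equations}, J. Differential Equations 54 (1984), 97--120.
\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.
\bibitem{Sch} R. Schweyer, \emph{Type II blow-up for the four dimensional energy critical semi linear heat equation}, J. Funct. Anal. 263 (2012), 3922--3983.
\bibitem{Wid} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\end{thebibliography}

\end{document}
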